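\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\SO}{\mathrm{SO}_3}
\newcommand{\pc}[1]{\mathbf{c}_2(#1)}
\newcommand{\spc}[1]{\mathbf{c}_{S^2}(#1)}
\newcommand{\pmax}[1]{\mathbf{M}_2(#1)}
\newcommand{\smax}[1]{\mathbf{M}_{S^2}(#1)}
\newcommand{\eps}{\varepsilon}

\title{Sphere realizations outgrow plane realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

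\begin{document}
\maketitle

\begin{abstract}
We construct minimally rigid graphs with $n$ vertices that have $2^{5n/3-o(n)}$ complex realizations on the sphere.
The base $2^{5/3}=3.1748\ldots$ exceeds~$3$, which is an upper bound for the corresponding base in the plane.
Hence the largest number of realizations is exponentially larger on the sphere than in the plane.
We also show that $2^{5/3}$ is the exact growth rate among graphs in which all but $o(n)$ edges lie in triangles,
and that $2$ is the exact growth rate, per joint, of the largest number of assembly modes of a spherical linkage.
Our graphs consist of triangles joined along a cubic graph of large girth.
Their realizations are counted by a recursion whose coefficients are the probabilities of a non-backtracking random walk.
\end{abstract}

\section{Introduction}

General edge lengths determine the position of a minimally rigid graph~$G$, up to motions of the ambient space, except for finitely many choices.
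Over the complex numbers, the number of choices depends only on~$G$ and on the geometry.
We write $\pc{G}$ for this number in the plane and $\spc{G}$ for this number on the sphere; mirror images count as different.
The basic extremal problem of the subject, which goes back to Borcea and Streinu~\cite{BS}, is to find the growth of the maxima $\pmax{n}$ and $\smax{n}$ of these numbers over all minimally rigid graphs with $n$ vertices.

The two geometries have the same minimally rigid graphs, and Dewar and Grasegger~\cite{DG} proved that always $\pc{G}\le\spc{G}$.
The inequality can be strict: the triangular prism has $24$ realizations in the plane and $32$ on the sphere.
Gluing prisms makes the quotient exponentially large, but the resulting graphs are far from extremal.
The published bounds leave open whether curvature has any effect on the growth rate of the maximum.

\minisec{Our result}
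It does. We prove that
\[
  \smax{n}\ \ge\ 2^{5n/3-o(n)}\,,\qquad 2^{5/3}=3.1748\ldots,
\]
whereas an elementary argument gives $\pmax{n}\le 3^{n-2}$.
Almost all edges of our graphs lie in triangles, and we prove a matching upper bound for all graphs with this property.
The upper bound comes from a statement on mechanisms: an isostatic spherical linkage with $k$ revolute joints has at most $2^k$ isolated assembly modes, and the base~$2$ cannot be lowered.
We do not obtain a matching upper bound for arbitrary graphs on the sphere, and all our counts are over~$\C$.

\minisec{Previous work}
The upper bound of order $4^n$ from~\cite{BS} was lowered to $O(3.7764^n)$ by Bartzos, Emiris, and Vidunas~\cite{BEV}, and to about $3.4641^n$ by Bartzos, Emiris, and Tzamos~\cite{BET}.
These improvements estimate a multihomogeneous B\'ezout number, which does not distinguish the plane from the sphere.

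The published lower bounds are obtained by gluing copies of one small graph whose count has been computed \cite{BS,GKT,Gra}.
The computations rely on the algorithms of~\cite{CGGKLS} for the plane and of~\cite{GGS} for the sphere.
The splitting into calligraphs, developed in~\cite{GEL} and carried over to the sphere by Gallet, Grasegger, Lubbes, and Schicho~\cite{Calli}, extends their reach.
In the plane this approach has led to the base $2.59972$~\cite{Gra}.
Record graphs for the sphere can be found in~\cite{Gra,SRAL}; as far as we know, all bases obtained from them are smaller than~$3$.

The numbers $\spc{G}$ are special \emph{cross-ratio degrees}.
Silversmith~\cite{Sil} asked for the asymptotics of the largest cross-ratio degree $C(n)$ on $n$ points, and gave the bounds $2^{\lfloor n/2\rfloor-2}\le C(n)\le 2^{n-5}$; see also~\cite{BELL}.
Our construction yields $C(n)\ge 2^{5n/6-o(n)}$.

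\minisec{The technique}
Take a cubic graph with $m$ vertices, replace each vertex by a triangle, and let adjacent triangles share a corner.
There are $3m/2$ corners.
The mirror images of the triangles contribute a factor~$2^m$.
We show that, if the girth is large and a small proportion of the corners is cut open and tied to the ground, then essentially every shared corner contributes another factor~$2$.
This gives $2^{5m/2}$ realizations on about $3m/2$ vertices.

As in~\cite{GGS}, we regard a point of the sphere as a pair of points of~$\p^1$ and a rotation as a M\"obius transformation.
We drop one equation, so that a curve of solutions remains, as it does for a calligraph.
The number that we want is half the number of zeros of a determinant on this curve, and these zeros lie at infinity.
Reading off information from the boundary of a configuration curve is an idea that we take from \cite{GGS,GGLS}.
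The new observation is that many zeros are indexed by paths in the cubic graph, and that the normalized weight of a path is exactly its probability for the non-backtracking random walk.
We then remove random paths one after the other, in a way reminiscent of Wilson's algorithm~\cite{Wil}.
The probabilities add up to one, and so almost nothing is lost.

For the upper bound, we show that the number of assembly modes of a general linkage does not drop when all joints of each link are moved onto a great circle.
The joint conditions then become linear, and B\'ezout's theorem applies in a space of small dimension.

\minisec{Structure of the paper}
Section~\ref{sec:statements} fixes the notation and ends with the main theorems.
Section~\ref{sec:anchored} translates the problem into systems of equations for M\"obius transformations.
Section~\ref{sec:reduction} proves the reduction along paths, and Section~\ref{sec:recursion} iterates it to obtain the lower bound.
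Section~\ref{sec:linkages} contains the upper bound.
Section~\ref{sec:plane} makes the comparison with the plane.

\section{Minimally rigid graphs and their counts}
\label{sec:statements}

Graphs are simple, unless we call them multigraphs.
A family of parameters is \emph{general} if it is algebraically independent over~$\Q$.
We write $\langle\cdot,\cdot\rangle$ for the standard bilinear form on~$\C^3$ and set $S^2_\C:=\{x\in\C^3 \mid \langle x,x\rangle=1\}$.
The length of an edge $\{u,v\}$ on the sphere is encoded by the number $\langle x_u,x_v\rangle$.

Let $G=(V,E)$ have $n\ge3$ vertices and $2n-3$ edges, one of which is $\{1,2\}$.
Fix general points $x_1,x_2\in S^2_\C$ and consider
\[
  \Phi_G\colon (S^2_\C)^{V\setminus\{1,2\}}\longrightarrow \C^{E\setminus\{\{1,2\}\}}\,,\qquad
  x\mapsto\bigl(\langle x_u,x_v\rangle\bigr)_{\{u,v\}}\,.
\]
The group $\SO=\SO(\C)$ acts simply transitively on the pairs of points with the same inner product as $x_1,x_2$.
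So the fibers of~$\Phi_G$ are the sets of realizations with given lengths, up to rotations.
The graph is \emph{minimally rigid} if $\Phi_G$ is dominant, and then $\spc{G}:=\deg\Phi_G$.
Using squared distances in~$\C^2$ instead, one obtains the same class of graphs (see~\cite{DG}) and the number~$\pc{G}$.
By the theorem of Pollaczek-Geiringer and Laman \cite{PG,Lam}, a subgraph of a minimally rigid graph with $n'\ge2$ vertices has at most $2n'-3$ edges.

We use the following standard facts.
They follow from generic smoothness and from the openness of~$f$ at an isolated point of a fiber; see \cite[Chapter~3]{Mum}.

\begin{lemma}
\label{lem:count}
Let $f\colon X\to Y$ be a morphism of irreducible complex varieties of the same dimension, with $Y$ smooth. Put $\deg f=0$ if $f$ is not dominant.
\begin{itemize}
\item A general fiber has $\deg f$ points, and $f$ is a local isomorphism at each of them.
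\item Every fiber has at most $\deg f$ isolated points.
\item If $f$ is proper and is a local isomorphism at all points of some fiber, then this fiber has exactly $\deg f$ points.
\end{itemize}
\end{lemma}

We also use B\'ezout's theorem in the following form (see \cite[Section~12.3]{Ful}).
A subset of~$\C^k$ defined by equations of degree at most two has at most $2^k$ isolated points, and at most $2^j$ if only $j$ of the equations are not linear.

Let $b(G)$ be the number of edges of~$G$ that lie in no triangle.

\begin{theorem}
\label{thm:main}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] For every $\eps>0$ and every sufficiently large~$n$, there is a minimally rigid graph~$G$ with $n$ vertices such that
\[
  \spc{G}\ge 2^{(5/3-\eps)n}\qquad\text{and}\qquad b(G)\le\eps n\,.
\]
\item[\textup{(ii)}] Every minimally rigid graph~$G$ with $n\ge3$ vertices satisfies
\[
  \spc{G}\le 2^{(5n+2b(G))/3-4}\,.
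\]
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:separation}
For all sufficiently large~$n$, we have $\smax{n}\ge 1.058^{\,n}\cdot\pmax{n}$.
\end{theorem}

\begin{corollary}
The largest cross-ratio degree on $n$ points satisfies $C(n)\ge2^{5n/6-o(n)}$.
\end{corollary}
\begin{proof}
If $G$ has $n'$ vertices, then $\spc{G}$ is a cross-ratio degree on $2n'$ points; see \cite{GGS} and \cite[Section~3]{Calli}.
Adding one point, together with one cross-ratio condition that involves it, does not change a cross-ratio degree.
So $C(n)\ge\smax{\lfloor n/2\rfloor}$, and Theorem~\ref{thm:main}(i) applies.
\end{proof}

\section{Anchored graphs and M\"obius transformations}
\label{sec:anchored}

The map
\[
  (P,Q)\mapsto\frac{1}{P-Q}\bigl(1-PQ,\ \mathrm{i}(1+PQ),\ P+Q\bigr)
\]
identifies the complement of the diagonal in $\p^1\times\p^1$ with~$S^2_\C$.
It turns the diagonal action of $\PGL=\PGL(\C)$ into the action of~$\SO$.
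The antipode of $(P,Q)$ is $(Q,P)$, and the points $(P,-P)$ with $P\in\C^\ast$ form the equator.
For $x=(P,Q)$ and $x'=(P',Q')$, one computes
\begin{equation}
\label{eq:inner}
  \langle x,x'\rangle=1-2\,\frac{(P-P')(Q-Q')}{(P-Q)(P'-Q')}\,.
\end{equation}
In particular, $\langle x,x'\rangle=1$ if and only if $P=P'$ or $Q=Q'$.
We view $\PGL$ as an open subset of the space~$\p^3$ of nonzero $2\times2$ matrices up to scalars.

\begin{definition}
An \emph{anchored graph}~$\Gamma$ consists of a graph $(B,E)$, whose vertices we call \emph{bodies}, and a set~$L$ of \emph{legs}.
Each leg is attached to one body and has a \emph{color}.
At every body, the number of edges plus the number of legs is three. We call these the three \emph{ports} of the body.
\end{definition}

\begin{definition}
Let $\Gamma$ be an anchored graph.
Choose parameters $\alpha_{ie},\beta_{ie}$ for every edge~$e$ and each end~$i$ of~$e$, a parameter~$\alpha_l$ for every leg~$l$, and a parameter~$z_c$ for every color~$c$.
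The \emph{system} of~$\Gamma$ has the unknowns $(g_i)\in\PGL^B$ and the equations
\begin{align*}
  g_i(\alpha_{ie})=g_j(\alpha_{je})\,,\quad g_i(\beta_{ie})&=g_j(\beta_{je}) &&\text{for every edge } e=\{i,j\}\,,\\
  g_i(\alpha_l)&=z_c &&\text{for every leg $l$ of color $c$ at the body $i$}\,.
\end{align*}
We denote by $N(\Gamma)$ the number of its solutions for general parameters, and we set
\[
  \nu(\Gamma):=2^{-|E|}\,N(\Gamma)\,.
\]
\end{definition}

There are $2|E|+|L|=3|B|$ equations.
The space of all pairs consisting of parameters in~$\p^1$ and a solution is smooth and irreducible, because we can choose the~$g_i$, the~$z_c$, and the parameters at one end of each edge freely, and these determine the rest.
It has the same dimension as the parameter space.
By Lemma~\ref{lem:count}, the number $N(\Gamma)$ is well defined, and for general parameters the Jacobian matrix of the system is invertible at every solution.

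The number~$N$ is multiplicative for disjoint unions with disjoint sets of colors.
If $\Gamma$ has no edges and the three legs at each body have different colors, then $N(\Gamma)=1$. This includes the empty graph.

\begin{proposition}
\label{prop:transfer}
Let $\Gamma$ be an anchored graph with at least one leg. Suppose that all its legs have different colors and that $N(\Gamma)>0$.
For every $n\ge 2+|E|+2|L|$, there is a minimally rigid graph~$G$ with $n$ vertices such that
\[
  \spc{G}\ge2^{|B|}N(\Gamma)\qquad\text{and}\qquad b(G)\le|L|\,.
\]
\end{proposition}
\begin{proof}
Start with an edge $\{1,2\}$.
Add a vertex~$p_\sigma$ for each $\sigma\in E\cup L$, and for each body add a triangle on the three vertices that belong to its ports.
Two such triangles share at most one vertex.
For each leg~$l$, add a vertex~$a_l$ adjacent to $1$, $2$, and~$p_l$.
Finally, add vertices adjacent only to $1$ and~$2$ until there are $n$ vertices.
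Using $3|B|=2|E|+|L|$, we see that the resulting graph~$G$ has $2n-3$ edges.
Only the edges $\{a_l,p_l\}$ can fail to lie in a triangle.

Choose general points of~$S^2_\C$ for $1$, for $2$, and for all their common neighbors.
Write $(z_l,z'_l)$ for the point chosen for~$a_l$.
For each body~$i$, choose a general triple~$y_i$ of points $y_{i\sigma}=(\alpha_{i\sigma},\beta_{i\sigma})$, indexed by the ports of~$i$.
We prescribe the inner product~$1$ on the edges $\{a_l,p_l\}$.
On all other edges, we prescribe the inner products of the chosen points.

The triples with the same Gram matrix as~$y_i$ form two disjoint closed orbits of~$\SO$, namely those of $y_i$ and~$-y_i$, and $\SO$ acts freely on them.
Choose one of the two signs for each body.
Since a change of sign exchanges $\alpha_{i\sigma}$ with~$\beta_{i\sigma}$, each of the $2^{|B|}$ choices yields a system of~$\Gamma$ with general parameters, where $z_l$ is the parameter of the color of~$l$.
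For a solution~$(g_i)$, we place $p_\sigma$ at $g_i(\pm y_{i\sigma})$.
The equations of the edges say that this is well defined.
The equations of the legs and~\eqref{eq:inner} say that $\{a_l,p_l\}$ gets the inner product~$1$.
We obtain $2^{|B|}N(\Gamma)$ different points of one fiber of~$\Phi_G$.

These points are isolated.
Indeed, at a nearby point of the fiber, the common neighbors of $1$ and~$2$ have not moved, and each triangle lies in the same orbit.
The parameter~$z'_l$ does not occur in the system, so the $Q$-coordinate of~$p_l$ differs from~$z'_l$, and this remains true nearby.
By~\eqref{eq:inner}, the $P$-coordinate of~$p_l$ is then still~$z_l$.
So the nearby point comes from a solution of the same system, and there are only finitely many of these.
By Lemma~\ref{lem:count}, the map~$\Phi_G$ is dominant of degree at least $2^{|B|}N(\Gamma)$.
\end{proof}

\section{Reduction along a path}
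\label{sec:reduction}

In this section, we fix an anchored graph~$\Gamma$, general parameters, and an edge $e=\{i,j\}$ of~$\Gamma$.

\begin{definition}
An \emph{admissible path}~$\pi$ for~$e$ consists of bodies $v_1,\dots,v_k$, with $k\ge1$, and a leg~$l$ at~$v_k$, called the \emph{exit}, such that:
\begin{itemize}
\item $v_1,\dots,v_k$ is an induced path in~$\Gamma$;
\item $v_1$ is an end of~$e$, and the other end of~$e$ is not on the path;
\item no other leg at $v_1,\dots,v_k$ has the same color as~$l$.
\end{itemize}
We set $|\pi|:=k$, and we call the color of~$l$ the \emph{color} of~$\pi$.
The anchored graph $\Gamma/\pi$ is obtained by deleting $v_1,\dots,v_k$ and their legs.
Every edge between a deleted and a remaining body, including~$e$, becomes a leg at the remaining body and receives the color of~$\pi$.
\end{definition}

The goal of this section is the following inequality.

\begin{proposition}
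\label{prop:reduction}
We have
\[
  \nu(\Gamma)\ \ge\ \sum_{\pi}2^{-|\pi|-1}\,\nu(\Gamma/\pi)\,,
\]
where $\pi$ ranges over the admissible paths for~$e$.
\end{proposition}

Let $C\subset\PGL^B$ be the set of solutions of all equations except $g_i(\beta_{ie})=g_j(\beta_{je})$.
The argument that we used for the full system shows that $C$ is a smooth curve, possibly reducible or empty.
Let $\overline C$ be its smooth projective model.
The inclusion of~$C$ extends to a morphism $\overline C\to(\p^3)^B$, and $g_j^{-1}g_i$ extends to a morphism $\gamma\colon\overline C\to\p^3$.

\begin{lemma}
\label{lem:degree}
There are at most $2N(\Gamma)$ points of~$\overline C$ at which the matrix~$\gamma$ is singular.
\end{lemma}
\begin{proof}
The omitted equation says that $\gamma(\beta_{ie})=\beta_{je}$, which defines a plane in~$\p^3$.
No point of~$\p^3$ lies on all planes of this form, and $\beta_{ie},\beta_{je}$ are algebraically independent of the parameters that define~$C$.
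Hence our plane avoids the images of the finitely many points of $\overline C\setminus C$.
Its pullback consists of the $N(\Gamma)$ solutions of the system, each with multiplicity one.
So $\gamma^\ast\mathcal O(1)$ has total degree~$N(\Gamma)$.
The determinant is a section of $\gamma^\ast\mathcal O(2)$ without zeros on~$C$.
Therefore it has $2N(\Gamma)$ zeros on~$\overline C$, counted with multiplicity.
\end{proof}

Each body~$v_r$ of an admissible path~$\pi$ has a port that points backwards (this is~$e$ if $r=1$) and a port that points forwards (this is the exit if $r=k$).
We call the third one its \emph{side port}.
It is either a leg whose color differs from that of~$\pi$, or an edge to a body outside the path.
Let $s(\pi)$ be the number of side ports that are edges.

\begin{lemma}
\label{lem:branches}
There are at least $\sum_\pi 2^{s(\pi)}N(\Gamma/\pi)$ points of~$\overline C$ at which the matrix~$\gamma$ is singular.
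\end{lemma}
\begin{proof}
Fix an admissible path~$\pi$, with exit~$l$ and color~$c$.
We translate the coordinate on the common target of the maps~$g_v$ so that $z_c=0$.
We call the bodies that are not on the path \emph{outer}.

For each side edge, select one of its two equations; there are $2^{s(\pi)}$ ways to do this.
For each side leg, select its only equation.
The selected equation at~$v_r$ has the form
\begin{equation}
\label{eq:selected}
  g_{v_r}(\kappa_r)=y_r\,.
\end{equation}
Here $\kappa_r$ is a parameter, and $y_r$ is either the parameter of a color different from~$c$, or the image of a parameter under an outer transformation.
The other equations of~$C$ that connect the path to the outer bodies are the unselected equations of the side edges and the remaining equation of~$e$.
They have the form
\begin{equation}
\label{eq:unselected}
  g_w(\theta')=g_{v_r}(\theta)\,,
\end{equation}
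where $w$ is outer and $\theta\ne\kappa_r$.
There is one of them for each new leg of~$\Gamma/\pi$, and we use $\theta'$ as the parameter of that leg.
In this way $\Gamma/\pi$ inherits general parameters.
Let $g^0$ be one of the $N(\Gamma/\pi)$ solutions of its system.

At~$g^0$ we have $y_r\ne0$ for all~$r$.
For a side leg, this holds because its color is not~$c$.
For a side edge, it holds because $g^0_w$ is injective and already maps the unselected parameter to~$0$.
So $1/y_r$ is a holomorphic function of the outer transformations near~$g^0$.
We introduce a small number~$t$ and unknowns $\lambda_r,\mu_r$, with the normalization $\lambda_k=1$, and we set
\begin{equation}
\label{eq:ansatz}
  g_{v_r}(x):=\frac{tA_r(x)}{1+tA_r(x)/y_r}\,,\qquad\text{where}\quad A_r(x):=\frac{\lambda_r}{x-\kappa_r}+\mu_r\,.
\end{equation}
For $t\lambda_r\ne0$, this is a M\"obius transformation that satisfies~\eqref{eq:selected}.
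Substitute~\eqref{eq:ansatz} into the other equations of~$C$, and divide the equations of the path edges and of the exit by~$t$.
We get a system that is holomorphic near $t=0$.

At $t=0$ this system splits into two independent parts.
The equations~\eqref{eq:unselected} become $g_w(\theta')=0$.
Together with the equations that involve only outer bodies, they form the system of~$\Gamma/\pi$, whose Jacobian matrix is invertible at~$g^0$.
The other equations become
\[
  A_k(\alpha_l)=0\,,\qquad
  A_r(\alpha_{v_rf})=A_{r+1}(\alpha_{v_{r+1}f})\,,\qquad
  A_r(\beta_{v_rf})=A_{r+1}(\beta_{v_{r+1}f})
\]
for the edges $f=\{v_r,v_{r+1}\}$.
These are $2k-1$ linear equations in $2k-1$ unknowns.
The first one determines~$\mu_k$.
Given~$A_{r+1}$, the other two determine $A_r$ uniquely, since $1/(x-\kappa_r)$ takes different finite values at $\alpha_{v_rf}$ and~$\beta_{v_rf}$.
Moreover, if $\lambda_{r+1}\ne0$, then the two right hand sides differ, and so $\lambda_r\neq0$.
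Thus the linear system is nonsingular, and all $\lambda_r$ are nonzero in its solution.

By the implicit function theorem, this solution together with~$g^0$ extends to small values of~$t$.
We obtain a holomorphic map from a punctured disk to~$C$, and its limit for $t\to0$ is a point of~$\overline C$.
At this point, the outer transformations are given by~$g^0$, while
\[
  g_{v_r}=\begin{pmatrix}0&0\\1&-\kappa_r\end{pmatrix}\in\p^3
\]
has rank one, with image~$z_c$ and kernel~$\kappa_r$.
Exactly one of $g_i$ and $g_j$ is singular there, and hence $\gamma$ is singular.

It remains to see that different choices give different points.
The image of the point in $(\p^3)^B$ determines the set of bodies with singular matrix.
This set determines $v_1,\dots,v_k$, because the path is induced and contains exactly one end of~$e$.
The common image of the singular matrices determines~$c$, and therefore the exit.
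Their kernels determine the selected equations, and the other matrices determine~$g^0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
The two lemmas give $2N(\Gamma)\ge\sum_\pi2^{s(\pi)}N(\Gamma/\pi)$.
In passing from~$\Gamma$ to~$\Gamma/\pi$, we lose the edge~$e$, the $|\pi|-1$ edges of the path, and $s(\pi)$ side edges.
Dividing by $2^{|E|+1}$ gives the statement.
\end{proof}

\begin{example}
Let $\Gamma$ consist of two adjacent bodies with four legs of different colors.
There are four admissible paths, each with one body, and each leaves a single body with three legs of different colors.
Hence $\nu(\Gamma)\ge4\cdot\frac14=1$, that is, $N(\Gamma)\ge2$.
If instead one color occurs at both bodies, then two of the four terms vanish.
In the next section, we have to keep legs of the same color far apart.
\end{example}

\section{The recursion}
\label{sec:recursion}

The coefficient $2^{-|\pi|-1}$ is the probability of~$\pi$ for a walk that starts at a random end of~$e$ and leaves every body through a random one of the two other ports.
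If all these walks were admissible at all stages, induction would give $\nu\ge1$.
We come close to this situation by cutting the walks that get too long.

\begin{proposition}
\label{prop:many}
For every integer $K\ge2$, there is an anchored graph~$\Gamma$ with some number $m>0$ of bodies, with at least one and at most $2m/K$ legs, all of different colors, such that
\[
  N(\Gamma)\ge2^{3m/2}\,(9K)^{-m/K}\,.
\]
\end{proposition}

We first set up the random process.
The distance between two edges of a graph is the smallest distance between their ends.
In a cubic graph, the number of edges within distance~$2K$ of a given edge is bounded in terms of~$K$.
Hence there is a number $R=R(K)\ge 3$ such that, greedily, the edges of every cubic graph can be given \emph{ranks} in $\{1,\dots,R\}$ with the following property: different edges of the same rank have distance at least~$2K$.
By a theorem of Erd\H{o}s and Sachs~\cite{ES}, there are cubic graphs of arbitrarily large girth.
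Let $H$ be one of girth at least~$3KR$, and let $m$ be its number of vertices.
Choose ranks as above, and order the edges of~$H$ in such a way that the ranks do not decrease.

At the beginning, all vertices are \emph{present} and $F=\emptyset$.
As long as some edge has two present ends, we perform the following \emph{step}.
\begin{enumerate}
\item Let $e$ be the first edge with two present ends. We call it the \emph{starting edge}. Let $v_1$ be a uniformly random end of~$e$.
\item At the vertex~$v_r$, choose uniformly one of the two edges different from the edge of arrival, which is~$e$ for $r=1$.
If the other end of the chosen edge is present and $r<K$, call this end $v_{r+1}$ and repeat.
Otherwise stop, and call the chosen edge the \emph{exit edge}.
\item If the other end of the exit edge is present, add the exit edge to~$F$.
\item Remove the visited vertices $v_1,\dots,v_k$; they are no longer present.
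\end{enumerate}
By the assumption on the girth, $v_1,\dots,v_k$ is an induced path that avoids the other end of~$e$.
A given step with $k$ vertices has probability $2^{-k-1}$.
An edge is added to~$F$ only in a step that removes $K$ vertices, and the first step adds one.
So the final set~$F$ satisfies $1\le|F|\le m/K$.

For a set~$F$ of edges of~$H$, let $\Gamma_F$ be the anchored graph obtained from~$H$ by cutting each edge of~$F$ into two legs, and by giving different colors to all $2|F|$ legs.

\begin{lemma}
\label{lem:probability}
For every set~$F$, the probability that the process ends with the set~$F$ is at most~$\nu(\Gamma_F)$.
\end{lemma}
\begin{proof}
Consider a run of the process that ends with~$F$, and let $\pi_1,\pi_2,\dots$ be its steps.
We claim that each $\pi_{h+1}$ is an admissible path for its starting edge in
\[
  \Gamma_h:=\Gamma_F/\pi_1/\cdots/\pi_h\,.
\]
Suppose that this is known for the first $h$ steps.
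Then the bodies of~$\Gamma_h$ are the vertices present after these steps, and its edges are the edges outside~$F$ with two present ends.

An edge of~$F$ has two present ends until the step that adds it to~$F$.
It is the exit edge of that step, and it loses an end in that step.
So it is never a starting edge, and no walk passes along it.
Hence the starting edge and the path edges of~$\pi_{h+1}$ are edges of~$\Gamma_h$.
The exit edge of~$\pi_{h+1}$ either belongs to~$F$ or leads to a removed vertex, so it gives a leg of~$\Gamma_h$.
To finish the proof of the claim, we show:
\begin{quote}
$(\ast)$ no path of~$\Gamma_h$ with at most $K$ bodies carries two legs of the same color.
\end{quote}

Let $c$ be a color, and let $o$ be the body of~$\Gamma_F$ with the leg of color~$c$.
If none of $\pi_1,\dots,\pi_h$ has color~$c$, then $\Gamma_h$ has at most one leg of this color.
Otherwise, the first path of color~$c$ ends at~$o$.
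Every later path of color~$c$ exits along an edge of~$H$ that leads to an earlier path of color~$c$, which we call its \emph{parent}.
The starting edges of a path and of its parent have distance at most $2K-1$, so their ranks differ.
Starting edges are used in increasing order, and so the rank for the parent is smaller.
Therefore a chain of parents consists of at most $R$ paths.
It follows that every vertex on a path of color~$c$ is joined to~$o$, through removed vertices, by a path of length less than~$KR$.

Every leg of color~$c$ in~$\Gamma_h$ is now an edge of~$H$ that leads to such a vertex.
Two of these legs on a path with at most $K$ bodies would close a cycle in~$H$ of length at most
\[
  (K-1)+2+2(KR-1)<3KR\,.
\]
This contradicts the choice of~$H$, and proves $(\ast)$ and the claim.

We now show that
\[
  \nu(\Gamma_h)\ \ge\ \Pr\bigl[\text{the process ends with $F$}\ \big|\ \pi_1,\dots,\pi_h\bigr]
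\]
for all initial segments $\pi_1,\dots,\pi_h$ of runs that end with~$F$.
We use induction on the number of present vertices.
If the run is complete, then $\Gamma_h$ has no edges, and $(\ast)$ gives $\nu(\Gamma_h)=1$.
Otherwise, the next starting edge~$e$ is determined by $\pi_1,\dots,\pi_h$.
The possible next steps~$\pi$ that can still lead to~$F$ are different admissible paths for~$e$ in~$\Gamma_h$, and each has probability $2^{-|\pi|-1}$.
So the inequality follows from Proposition~\ref{prop:reduction} and the induction hypothesis.
The case $h=0$ is the statement.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
The graph~$H$ has $3m/2$ edges.
The number of sets of at most $m/K$ of them is at most $(3\mathrm{e}K/2)^{m/K}$, where $\mathrm{e}$ is Euler's number.
By Lemma~\ref{lem:probability}, some set~$F$ with $1\le|F|\le m/K$ satisfies $\nu(\Gamma_F)\ge(3\mathrm{e}K/2)^{-m/K}$.
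Since $\Gamma_F$ has $3m/2-|F|$ edges, we get
\[
  N(\Gamma_F)\ge2^{3m/2}(3\mathrm{e}K)^{-m/K}\ge2^{3m/2}(9K)^{-m/K}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $K$ be large, and let $\Gamma$ be as in Proposition~\ref{prop:many}.
The number $n_0:=|E|+2|L|=\frac32(m+|L|)$ lies between $\frac32m$ and $(\frac32+\frac3K)m$.
Given a large~$n$, apply Proposition~\ref{prop:transfer} to the union of $q:=\lfloor(n-2)/n_0\rfloor$ copies of~$\Gamma$ with disjoint sets of colors.
We obtain a minimally rigid graph~$G$ with $n$ vertices such that $b(G)\le 2qm/K\le 4n/(3K)$ and
\[
  \frac{\log_2\spc{G}}{n}\ \ge\ \frac{qm}{n}\left(\frac52-\frac{\log_2(9K)}{K}\right)
  \ \ge\ \frac{\frac52-\frac{\log_2(9K)}{K}}{\frac32+\frac3K}-o(1)
\]
as $n\to\infty$.
The last fraction tends to $5/3$ as $K\to\infty$.
\end{proof}

\section{Spherical linkages}
\label{sec:linkages}

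We turn to the upper bound, which we derive from a result on linkages.

\begin{definition}
A \emph{spherical linkage} is a graph with vertices $0,\dots,m-1$, called \emph{links}, and a set~$J$ of $k$ edges, called \emph{joints}, together with a point $a_{ie}\in S^2_\C$ for every joint~$e$ and each end~$i$ of~$e$.
It is \emph{isostatic} if $2k=3(m-1)$ and every nonempty set~$U$ of links spans at most $\frac32(|U|-1)$ joints.
An \emph{assembly mode} is a tuple $(g_i)\in\SO^m$ with $g_0=1$ such that
\begin{equation}
\label{eq:joint}
  g_i\,a_{ie}=g_j\,a_{je}\qquad\text{for every joint } e=\{i,j\}\,.
\end{equation}
\end{definition}

\begin{theorem}
\label{thm:linkage}
An isostatic spherical linkage with $k$ joints has at most $2^k$ isolated assembly modes.
For every $\delta>0$, there are isostatic spherical linkages with arbitrarily large~$k$ and at least $2^{(1-\delta)k}$ isolated assembly modes.
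\end{theorem}

Fix the graph of an isostatic linkage with $k>0$; the counting conditions force it to be connected.
Orient each joint $e=\{i,j\}$, and set $\gamma_e:=g_j^{-1}g_i$.
The map $(g_i)\mapsto(\gamma_e)$ identifies the tuples with $g_0=1$ with a closed subvariety $X^\circ\cong\PGL^{m-1}$ of~$\PGL^J$.
Let $X$ be its closure in $(\p^3)^J$. Then $\dim X=2k$.

The equation $\gamma_e\,a_{ie}=a_{je}$ prescribes the images of two points of~$\p^1$, so it says that $\gamma_e$ lies on a certain line $\ell_e\subset\p^3$.
Consider the variety of all pairs consisting of a point of~$X$ and a tuple of lines through its $k$ components.
It is irreducible and projective of dimension~$4k$.
Let $D$ be the degree of its projection to the space of all $k$-tuples of lines.
By Lemma~\ref{lem:count}, there are at most $D$ isolated assembly modes, whatever the points~$a_{ie}$ are.
The next lemma shows that $D$ can be computed from \emph{flat} linkages, in which all $a_{ie}$ lie on the equator.

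\begin{lemma}
\label{lem:flat}
If the $a_{ie}$ are general points of the equator, then $X$ meets $\prod_e\ell_e$ only in~$X^\circ$, and the intersection is transversal.
In particular, there are exactly $D$ assembly modes.
\end{lemma}
\begin{proof}
Write a point of~$\p^3$ as a matrix $(x_{rs})$.
The transformations that send the point $(p,-p)$ of the equator to the point $(q,-q)$ lie on the line
\[
  \ell(p,q):=\{\,p\,x_{11}=q\,x_{22},\ \ x_{12}=pq\,x_{21}\,\}\,,\qquad p,q\in\C^\ast\,.
\]
Let $\Lambda\subset\p^3$ be the union of the line of diagonal matrices and the line of antidiagonal matrices.
Outside~$\Lambda$, the line $\ell(p,q)$ is the fiber of the morphism $x\mapsto\bigl((x_{11}:x_{22}),(x_{12}:x_{21})\bigr)$ over $\bigl((q:p),(pq:1)\bigr)$.
For $F\subseteq J$, let $X_F$ be the set of points of~$X$ such that $\gamma_e\in\Lambda$ exactly for $e\in F$.

The intersection of $X_\emptyset$ with $\prod_e\ell_e$ is a general fiber of a morphism $X_\emptyset\to(\p^1)^{2k}$.
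Since $X\setminus X^\circ$ has dimension less than~$2k$, this fiber lies in~$X^\circ$.
By Lemma~\ref{lem:count}, the intersection is transversal there.

Now let $F\ne\emptyset$. We show that $X_F$ does not meet $\prod_e\ell_e$.
The points of $\Lambda\cap\ell(p,q)$ are invertible matrices.
So we only need to consider the subset $Y\subseteq X_F$ where $\gamma_e$ is invertible for all $e\in F$.
Let $F'$ be a maximal forest in~$F$.
The group $\PGL^m$ acts on~$X$ by $\gamma_e\mapsto h_j\gamma_eh_i^{-1}$, and the corresponding action on $\PGL^{F'}$ is transitive.
Consider the projection to $\PGL^{F'}$ from the open subset of~$X$ where the $\gamma_e$ with $e\in F'$ are invertible.
All its fibers are isomorphic, and so they have dimension $2k-3|F'|$.
Since $\Lambda$ is a curve, $\dim Y\le2k-2|F'|$.

A matrix outside~$\Lambda$ lies on $\ell(p,q)$ for at most finitely many pairs $(p,q)$, and a matrix in~$\Lambda$ for at most a one-dimensional family.
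Hence the parameters $(p_e,q_e)_{e\in J}$ for which $Y$ meets $\prod_e\ell_e$ form a set of dimension at most $2k-2|F'|+|F|$.
The isostatic condition, applied to the connected components of~$F$, gives $|F|\le\frac32|F'|$.
So this dimension is less than~$2k$, and general parameters avoid the set.

The last statement follows from the third part of Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:linkage}]
The case $k=0$ is trivial. Otherwise, we have to show that $D\le2^k$, and we may assume that $D>0$.
Take a flat linkage as in Lemma~\ref{lem:flat}.
A rotation $g_i\in\SO$ is determined by its first two columns $u_i,v_i\in\C^3$, which are subject only to
\[
  \langle u_i,u_i\rangle=\langle v_i,v_i\rangle=1\,,\qquad\langle u_i,v_i\rangle=0\,.
\]
Since the third coordinate of~$a_{ie}$ is zero, the vector $g_ia_{ie}$ is a linear combination of $u_i$ and~$v_i$ with constant coefficients.
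So \eqref{eq:joint} is a system of $k$ linear equations in the $2(m-1)$ unknown vectors $u_i,v_i$ with $i\ne0$.
Let $M$ be its coefficient matrix, of size $k\times2(m-1)$.

We claim that $M$ has rank~$k$.
If $(\omega_e)$ is a linear relation among its rows, then the function $\sum_e\omega_e(g_ia_{ie}-g_ja_{je})$ is constant on~$X^\circ$.
Take an assembly mode, and let $x_e\in S^2_\C$ be the position of the joint~$e$ in it.
At this mode, the differential of the map $(g_ia_{ie}-g_ja_{je})_{e\in J}$ takes values in $\bigoplus_eT_{x_e}S^2_\C$.
It is injective by transversality, and so it is surjective, since both spaces have dimension~$2k$.
Thus $\sum_e\omega_e\xi_e=0$ for all choices of $\xi_e\in T_{x_e}S^2_\C$, which forces $\omega=0$.

The linear equations therefore define an affine space of dimension $6(m-1)-3k=k$.
The $D$ assembly modes are cut out in this space by quadratic equations, and B\'ezout's theorem gives $D\le2^k$.
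\end{proof}

Next, we attach linkages to a minimally rigid graph~$G$ with $n\ge3$ vertices.
Consider the equivalence relation on the edges of~$G$ that is generated by lying in a common triangle.
Let $G_0,\dots,G_{m-1}$ be the subgraphs formed by its classes, and let $n_i$ be the number of vertices of~$G_i$.

Each $G_i$ is built from one edge by repeatedly adding a vertex adjacent to both ends of an existing edge.
To see this, take a maximal subgraph that is built in this way from an edge of~$G_i$.
If it has $n'$ vertices, then it has $2n'-3$ edges, so it is an induced subgraph of~$G$.
By maximality, it contains every triangle with which it shares an edge, and so it equals~$G_i$.

Thus $G_i$ has $2n_i-3$ edges and, for general lengths, $2^{n_i-2}$ realizations up to rotations. We call these its \emph{shapes}.
From $\sum_i(2n_i-3)=2n-3$, we get
\begin{equation}
\label{eq:d}
  d:=\sum_i(n_i-2)=\frac{2n-3-m}{2}\,,\qquad k:=\sum_in_i-n=\frac{3(m-1)}{2}\,.
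\end{equation}
Exactly $b(G)$ classes consist of one edge, and the others have at least three edges. Hence
\begin{equation}
\label{eq:m}
  m\le b(G)+\frac{2n-3-b(G)}{3}=\frac{2n+2b(G)}{3}-1\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
We use the classes as links.
For each vertex of~$G$, we connect the links that contain it by a path of joints.
This gives $k$ joints, with $k$ as in~\eqref{eq:d}.
Let $U$ be a nonempty set of links, and suppose that the union of these links has $n_U$ vertices.
Then $U$ spans at most $\sum_{i\in U}n_i-n_U$ joints.
The inequality $\sum_{i\in U}(2n_i-3)\le2n_U-3$ shows that this number is at most $\frac32(|U|-1)$.
In particular, two links share at most one joint.

Fix general lengths for~$G$, and choose a representative of a shape for every link.
Each of the $2^d$ choices of shapes defines an isostatic linkage.
The assembly modes of all these linkages together correspond bijectively to the realizations of~$G$ up to rotations.
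They are finitely many, and hence isolated.
By the upper bound in Theorem~\ref{thm:linkage},
\[
  \spc{G}\le2^{d+k}=2^{n+m-3}\,,
\]
and \eqref{eq:m} concludes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:linkage}]
Let $G$ be as in Theorem~\ref{thm:main}(i), with $\eps\le1/6$.
Since $2^{d+k}\ge\spc{G}$ and $d\le n$, we have $k\ge n/2$.
By \eqref{eq:d} and~\eqref{eq:m}, we have $d+k\le(5+2\eps)n/3$.
One of the $2^d$ linkages attached to~$G$ then has at least
\[
  2^{-d}\,\spc{G}\ \ge\ 2^{k-5\eps n/3}\ \ge\ 2^{(1-4\eps)k}
\]
assembly modes, all of them isolated.
\end{proof}

\section{Comparison with the plane}
\label{sec:plane}

The published upper bounds for the plane have a base larger than~$2^{5/3}$, so they do not suffice for Theorem~\ref{thm:separation}.
We include a short proof of the auxiliary estimate that we need.
It uses the isotropic coordinates of~\cite{CGGKLS}, a classical B\'ezoutian argument, and a three-term recursion for pairs of spanning trees.
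The recursion is known from the theory of the Martin invariant; see~\cite{PY}.

\begin{proposition}
\label{prop:plane}
Every minimally rigid graph~$G$ with $n\ge3$ vertices satisfies $\pc{G}\le3^{n-2}$.
\end{proposition}
\begin{proof}
For a multigraph~$H$ with $h$ vertices and $2h-2$ edges, let $\tau(H)$ be the number of ordered partitions of its edges into two spanning trees.
We first show by induction that $\tau(H)\le3^{h-1}$.
This is clear if $h=1$ or $\tau(H)=0$.
Otherwise $H$ has no loops, and it has a vertex~$v$ of degree two or three.
In the first case, $\tau(H)=2\tau(H-v)$.
In the second case, one of the trees contains two edges $\{v,u\}$ and $\{v,w\}$, and $v$ is a leaf of the other tree.
Replace these two edges by an edge $\{u,w\}$ and delete~$v$.
For each of the three pairs of edges at~$v$, this is an injective map to the partitions of a multigraph with $h-1$ vertices.
The bound follows.

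Now let $H$ be obtained from~$G$ by contracting the edge $\{1,2\}$, so that $h=n-1$.
We show that $\pc{G}\le\tau(H)$.
Fix the positions of $1$ and~$2$, and use the coordinates $\xi=x+\mathrm{i}y$ and $\eta=x-\mathrm{i}y$ for the other vertices.
The equation of an oriented edge $e=(u,v)$ is $X_eY_e=\lambda_e$, where $X_e=\xi_u-\xi_v$ and $Y_e=\eta_u-\eta_v$.
The affine maps $\xi\mapsto X$ and $\eta\mapsto Y$ have the same linear part~$A$.
It is the signed incidence matrix of~$H$ without the column of the contracted vertex, and it has size $(2n-4)\times(n-2)$.

For two solutions $s,s'$ with the same general lengths, consider the square matrix
\[
  W(s,s'):=\bigl(\operatorname{diag}(Y^{s})\,A\ \big|\ \operatorname{diag}(X^{s'})\,A\bigr)\,.
\]
It annihilates the vector $(\xi^s-\xi^{s'},\eta^s-\eta^{s'})$, because
\[
  Y^s_e(X^s_e-X^{s'}_e)+X^{s'}_e(Y^s_e-Y^{s'}_e)=\lambda_e-\lambda_e=0\,.
\]
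So it is singular for $s\ne s'$.
For $s=s'$ it is the Jacobian matrix of the equations, which is invertible by Lemma~\ref{lem:count}.
Hence the matrix $\bigl(\det W(s,s')\bigr)_{s,s'}$ has rank~$\pc{G}$.
On the other hand, Laplace expansion gives
\[
  \det W(s,s')=\sum_T\pm\det A_T\,\det A_{T^c}\prod_{e\in T}Y^s_e\prod_{e\in T^c}X^{s'}_e\,,
\]
where $T$ ranges over the sets of $n-2$ edges of~$H$.
A term vanishes unless $T$ and its complement~$T^c$ are spanning trees.
Each term is a function of~$s$ times a function of~$s'$, so the rank is at most~$\tau(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Combine Theorem~\ref{thm:main}(i) with Proposition~\ref{prop:plane}, and note that $2^{5/3}/3>1.058$.
\end{proof}

\begin{remark}
For our graphs themselves, the two geometries are even further apart.
In the plane, too, the links of Section~\ref{sec:linkages} have $2^d$ choices of shapes.
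Once the shapes and the position of~$G_0$ are fixed, the joints impose linear conditions on the translation vectors and on the cosines and sines of the rotation angles of the other links.
Only $m-1$ quadratic equations remain.
By \eqref{eq:d} and~\eqref{eq:m}, we get $\pc{G}\le2^{d+m-1}\le2^{(4n+b(G))/3-3}$.
So there are minimally rigid graphs with $\spc{G}/\pc{G}\ge2^{n/3-o(n)}$.
\end{remark}

\begin{remark}
Together with~\cite{BET}, Theorem~\ref{thm:main} places the growth rate of $\smax{n}$ between $3.1748$ and about $3.4641$.
We expect the lower value $2^{5/3}$ to be the true one, but this remains open.
By Theorem~\ref{thm:main}(ii), a family of graphs with a larger growth rate would need a positive proportion of edges that lie in no triangle.
\end{remark}

\end{document}
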